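\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathscr C}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\capq}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Dirichlet problems in randomly perforated heterogeneous media]{Homogenisation of nonlinear Dirichlet problems in randomly perforated heterogeneous media}
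\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\Gamma$-limit of nonconvex, vectorial integral functionals with $q$-growth, $1\le q<n$, under a Dirichlet condition on random holes of critical size. Scardia, Zemas, and Zeppieri computed this limit for $q>1$, an integrand independent of $x$, and spherical holes with short-range correlations. Here the holes are arbitrary compact sets generated by an \emph{arbitrary stationary} marked point process, and the integrand may be \emph{heterogeneous, random, and correlated with the holes}. We give a necessary and sufficient condition for $\Gamma$-convergence, valid almost surely for all media at once, and we compute the capacitary term for stationary media. We then characterise the random environments in which every medium has a deterministic subsequential limit. Ergodicity is not enough: for a scalar quadratic energy in a mixing medium, convergence can fail along every sequence. Finally, for independent media oscillating at any scale, we identify the limit under a non-resonance condition, which is also necessary for spherical holes that are smaller than that scale.
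\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the asymptotic behaviour, as $\e\to0^+$, of Dirichlet problems of the form
\[
\begin{cases}
-\operatorname{div}\partial_\xi f_\e(x,\nabla u)=\psi&\text{in } D\setminus H_\e,\\
u=0&\text{on }\partial(D\setminus H_\e),
\end{cases}
\]
and, more generally, of the corresponding minimum problems. The set $D\subset\R^n$ is open and bounded, and $u$ is vector-valued. The integrand $f_\e$ has growth of order $q\in[1,n)$ and need not be convex or smooth. The holes are
\begin{equation}\label{holes}
H_\e:=\bigcup_{\e x_i\in D}(\e x_i+\alpha_\e K_i),\qquad \alpha_\e:=\e^{n/(n-q)},
\end{equation}
where the centres $x_i$ and the compact sets $K_i$ are random. At this critical size the holes add a term of order zero to the limit energy. We want to know when this term exists and how it depends on the medium $f_\e$.

\medskip

For the Laplacian the extra term goes back to Marchenko and Khruslov \cite{MK}, Papanicolaou and Varadhan \cite{PV}, and Cioranescu and Murat \cite{CM}. Ansini and Braides \cite{AB02} obtained it for nonconvex vectorial energies and periodic holes, and well-separated random holes were considered in \cite{CaMe,CCL}. Giunti, H\"ofer, and Vel\'azquez \cite{GHV} treated the Poisson equation with balls that may cluster. Their result was extended to the energies of \cite{AB02} by Scardia, Zemas, and Zeppieri \cite{SZZ}, whose main theorem is our starting point. It assumes that $q>1$, that $f_\e(x,\xi)=f(\xi)$, and that the holes are balls whose radii have a finite $(n-q)$-moment. It also requires a second moment for the number of centres and a polynomial decay of the correlations of centres and radii. The conclusion is that, along a deterministic subsequence, the energies $\Gamma$-converge almost surely to a deterministic limit.

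The decay of correlations has since been removed for several related models: the Neumann sieve \cite{Bas}, the Poisson equation \cite{Sato}, fractional obstacle problems \cite{DFZ}, and Modica--Mortola energies \cite{GZZ}. The papers \cite{Sato,DFZ} also allow random shapes; in \cite{Sato} a moment condition is imposed on the radii of balls enclosing the holes. In all these works the energy is invariant under translations. For heterogeneous media, abstract compactness theorems are known for linear and monotone operators \cite{DMMu,CC}. Periodic coefficients with periodic holes were analysed in \cite{AB01}, where the interplay of the two periods produces almost-periodic effects.

\medskip

In this paper we assume only that the process $(x_i,K_i)_i$ is stationary, and we let the medium vary. To describe the outcome, consider the model case $q=2<n$ and $f_\e(x,\xi)=a(x/\delta_\e)|\xi|^2$, with $a$ stationary, ergodic, and bounded between positive constants. Let the holes be balls with i.i.d.\ radii $\rho_i$, centred at a Poisson process of intensity $\lambda$. If they are independent of $a$, and $\alpha_\e\ll\delta_\e\ll1$, the limit is
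\[
\int_D A_{\hom}\nabla u\cdot\nabla u\dx+\lambda\,\EE[a(0)]\,\EE[\rho^{n-2}]\capq(\overline B_1)\int_Du^2\dx .
\]
Thus the holes see the arithmetic mean of $a$. For $\delta_\e\ll\alpha_\e$ they see $A_{\hom}$ instead. If $a$ is correlated with the holes, there may be no limit at all.

Our results are the following.
\begin{itemize}
\item Theorem \ref{t:main} holds on one event of full probability and for all sequences of media. If the capacity density of the holes is finite, it gives a necessary and sufficient condition for $\Gamma$-convergence and identifies the limit. If this density is infinite, the limit is trivial.
\item Theorem \ref{t:stat} computes the almost sure limit for stationary media that have a blow-up at the holes. It contains the main theorem of \cite{SZZ}. No mixing, no moment of the number of centres, and no moment of the diameters is needed, and $q=1$ is allowed.
\item One may expect the conclusion of \cite{SZZ} to hold for every jointly stationary and ergodic pair of medium and holes. Theorem \ref{t:counter} shows that this is false. Theorem \ref{t:ue} gives the exact condition on the random environment, namely a uniform ergodic theorem for local observables.
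\item Theorem \ref{t:scales} treats independent media oscillating at an arbitrary scale $\delta_\e$.
\end{itemize}

The proof follows the variational scheme of \cite{AB02,SZZ}, which rests on a joining lemma obtained by De Giorgi's slicing. We separate good from bad holes as in \cite{GHV}, by the simple thinning used in \cite{DFZ,GZZ}. Two changes make the argument independent of the medium. First, Hardy's inequality lets us choose the joining annulus among a diverging number of scales between $\alpha_\e$ and $\e$, so that the joining error vanishes by itself. Second, the bad holes are removed by slicing the level sets of a capacitary test function. Neither step uses quasiconvexity or equi-integrability.

\medskip

Section \ref{s:setup} fixes the setting and Section \ref{s:results} states the results. Sections \ref{s:det} and \ref{s:sto} contain the deterministic and the probabilistic tools. In Section \ref{s:discrete} we approximate the capacitary term by Riemann sums, and in Section \ref{s:proof} we prove Theorem \ref{t:main}. The remaining theorems are proved in Section \ref{s:media}.

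\section{Notation and setup}\label{s:setup}

\subsection{Notation}
We fix $n\ge2$, $m\ge1$, $1\le q<n$, and a bounded open set $D\subset\R^n$ with $|\partial D|=0$. We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $Q:=[0,1)^n$. The constants $C$ depend only on $n,m,q,D$ and on $c_1,c_2$ below; further dependences appear as subscripts. Along a sequence $\e_j\to0$ we replace the subscript $\e_j$ by $j$. All $\Gamma$-limits are taken in $L^1(D;\R^m)$; see \cite{DM} for the general theory.

Functions in $W^{1,q}_0(U)$ are extended by zero. If $U$ is open and bounded, the Lipschitz functions vanishing outside $U$ form a dense subspace of $W_0^{1,q}(U)$. Our integrals are strongly continuous, so all competitors may be taken Lipschitz.

\subsection{Integrands and capacities}
Given $0<c_1\le c_2$, let $\CC$ be the class of Carath\'eodory functions $f\colon\R^n\times\R^{m\times n}\to\R$ with
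\[
c_1|\xi|^q\le f(x,\xi)\le c_2(1+|\xi|^q).
\]
A function $g$, positively $q$-homogeneous in $\xi$, is the \emph{recession function} of $f$ if $t^{-q}f(x,t\xi)\to g(x,\xi)$ as $t\to+\infty$, uniformly for $x\in\R^n$ and $|\xi|=1$. We say that Carath\'eodory integrands $h_j$ \emph{converge locally} to $h$ if, for every $R>0$,
\[
\int_{B_R}\sup_{|\xi|\le R}|h_j-h|(y,\xi)\dy\to0\quad\text{when }q>1,\qquad
\sup_{y\in B_R}\sup_{\xi}\frac{|h_j-h|(y,\xi)}{1+|\xi|}\to0\quad\text{when }q=1 .
\]

Let $\mathcal K$ be the space of nonempty compact subsets of $\R^n$ with the Hausdorff metric. For $K\in\mathcal K$, let $\capq(K)$ be the infimum of $\int|\nabla v|^q$ over the compactly supported Lipschitz functions with $v=1$ on $K$. This set function is subadditive and homogeneous of degree $n-q$. For an integrand $h\ge0$, $z\in\R^m$, and $K\subset B_R$ we set
\[
\Capa_h(K,R;z):=\inf\Big\{\int_{B_R}h(y,\nabla\zeta)\dy:\ \zeta\text{ Lipschitz},\ \zeta=0\text{ on }K,\ \zeta=z\text{ outside }B_R\Big\}.
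\]
The value is $+\infty$ if $K\not\subset B_R$. If $h(\cdot,0)=0$, we put $\Capa_h(K;z):=\inf_R\Capa_h(K,R;z)$. Taking $v=1-\zeta\cdot z/|z|^2$, and conversely $\zeta=(1-v)z$, we find
\begin{equation}\label{model}
\Capa_{|\cdot|^q}(K;z)=\capq(K)|z|^q .
\end{equation}
The infima can be computed on a fixed countable family of maps, using those that vanish near $K$. Hence they are measurable in $K$ and in any parameter on which $h$ depends measurably.

\subsection{Marked point processes and stationary media}
Let $(\tau_y)_{y\in\R^n}$ be a measurable group of measure-preserving maps of a probability space $(\Omega,\T,\PP)$, and let $\mathcal I$ be its invariant $\sigma$-algebra. Random variables are understood with respect to the completion of $\T$. Our only standing assumption is the following.

\begin{enumerate}[label=(H)]
\item $N^\omega=\{(x_i,K_i)\}_i$ is a marked point process on $\R^n$ with marks in $\mathcal K$. Its centres are distinct and locally finite, and it is \emph{stationary}: $N^{\tau_y\omega}=\{(x_i-y,K_i)\}_i$.
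\end{enumerate}

A \emph{stationary weight} is a family $Y_i=Y(\omega,x_i)\ge0$, where $Y$ is measurable and $Y(\tau_y\omega,x-y)=Y(\omega,x)$. Its density, and the \emph{capacity density} of $N$, are
\[
\langle Y_i\rangle:=\EE\Big[\sum_{x_i\in Q}Y_i\,\Big|\,\mathcal I\Big]\in[0,+\infty],\qquad \Lambda:=\langle\capq(K_i)\rangle .
\]

A \emph{stationary medium} is a jointly measurable family $f^\omega\in\CC$ with $f^{\tau_y\omega}(x,\xi)=f^\omega(x+y,\xi)$. It is \emph{independent} of $N$ if $\Omega=\Omega_1\times\Omega_2$ is a product of two such systems, with $f$ depending on $\omega_1$ and $N$ on $\omega_2$. The group is \emph{mixing} if $\PP(A\cap\tau_yB)\to\PP(A)\PP(B)$ as $|y|\to\infty$, for all $A,B\in\T$.

We use the stochastic homogenisation theorem of \cite{DMM,MM} in the following form. If $q>1$ and the group is ergodic, there is a deterministic $f_{\hom}$ such that almost surely, for every bounded open set $U$ and every $u_0\in W^{1,q}(U;\R^m)$,
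\begin{equation}\label{hom}
\int_Uf(x/\delta,\nabla u)\dx\ \xrightarrow{\ \Gamma\ }\ \int_Uf_{\hom}(\nabla u)\dx\quad\text{on }u_0+W^{1,q}_0(U;\R^m)\quad\text{as }\delta\to0^+,
\end{equation}
and the infima converge. For the boundary data see \cite[Proposition 11.7]{BD}. The Lipschitz condition in $\xi$ required in \cite{MM} is met after replacing $f$ by its quasiconvex envelope.

\section{Statement of the main results}\label{s:results}

Let $f_\e\in\CC$ and let $H_\e$ be as in \eqref{holes}. We define
\[
\E_\e(u):=\int_Df_\e(x,\nabla u)\dx\ \text{ on }W^{1,q}_0(D;\R^m),\qquad
\F_\e(u):=\E_\e(u)\ \text{ on }W_0^{1,q}(D\setminus H_\e;\R^m),
\]
and we set both functionals equal to $+\infty$ elsewhere in $L^1(D;\R^m)$.

A hole placed at $x$ sees the blown-up medium
\[
g_\e^x(y,\xi):=\alpha_\e^q\,f_\e(x+\alpha_\e y,\xi/\alpha_\e).
\]
Indeed $\alpha_\e^{n-q}=\e^n$, so that if $v(x+\alpha_\e y)=\zeta(y)$, then
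\begin{equation}\label{scaling}
\int_{B_{\alpha_\e R}(x)}f_\e(x',\nabla v)\dd x'=\e^n\int_{B_R}g^x_\e(y,\nabla\zeta)\dy .
\end{equation}
Put $T_\e:=(\e/\alpha_\e)^{1/4}$, which tends to $+\infty$. The \emph{local capacity} of a hole is
\[
\widehat\varphi_\e(x,K,z):=\Capa_{g_\e^x}(K,T_\e^2;z),\qquad
\varphi_\e(x,K,z):=\min\big\{\widehat\varphi_\e(x,K,z),\,c_2\capq(K)|z|^q\big\}.
\]
The minimum only serves to control very large and very small holes. By \eqref{model},
\begin{equation}\label{bounds}
c_1\capq(K)|z|^q\le\varphi_\e(x,K,z)\le c_2\capq(K)|z|^q .
\end{equation}
We consider the measures
\[
\mu_\e^z:=\e^n\sum_{\e x_i\in D}\varphi_\e(\e x_i,K_i,z)\,\delta_{\e x_i}
\]
and the condition that, for some Carath\'eodory function $\varphi\colon D\times\R^m\to[0,+\infty)$,
\begin{equation}\label{conv}
\lim_{j\to\infty}\int_D\chi\dd\mu_j^z=\int_D\chi(x)\varphi(x,z)\dx\qquad\text{for all }\chi\in C_c(D),\ z\in\R^m .
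\end{equation}

\begin{theorem}\label{t:main}
Assume \textup{(H)}. There is an event $\Omega'$ of probability one, depending only on $N$, such that the following holds for every $\omega\in\Omega'$, every sequence $\e_j\to0$, and every sequence $(f_j)\subset\CC$.
\begin{enumerate}
\item If $\Lambda<+\infty$, then \eqref{conv} holds along a subsequence, with $c_1\Lambda|z|^q\le\varphi(x,z)\le c_2\Lambda|z|^q$.
\item Let $\Lambda<+\infty$, and let $\E_j$ $\Gamma$-converge to $\E_0$. Then $\F_j$ $\Gamma$-converges if and only if \eqref{conv} holds for some $\varphi$. In that case the limit is
\[
\F_0(u):=\E_0(u)+\int_D\varphi(x,u)\dx .
\]
\item If $\Lambda=+\infty$, then $\F_j(u_j)\to+\infty$ whenever $u_j\to u\neq0$ in $L^1(D;\R^m)$.
\end{enumerate}
\end{theorem}

The functionals are equi-coercive, so (ii) yields the convergence of infima and of almost minimisers. In the next theorems we verify \eqref{conv} and compute $\varphi$.

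\begin{theorem}\label{t:stat}
Let $f$ be a stationary medium, $f_\e(x,\xi)=f(x/\e,\xi)$, and $\Lambda<+\infty$ almost surely. Let $\e\to0^+$, either along a deterministic sequence or without restriction. Assume that almost surely, for every $i$, the integrands $g_\e^{\e x_i}$ converge locally to some $g^{(i)}$. Then, almost surely, \eqref{conv} holds with
\[
\varphi(z)=\EE\Big[\sum_{x_i\in Q}\Capa_{g^{(i)}}(K_i;z)\,\Big|\,\mathcal I\Big].
\]
In particular, if $q>1$ and the group is ergodic, then almost surely $\F_\e$ $\Gamma$-converges to the deterministic functional
\begin{equation}\label{limit}
\int_Df_{\hom}(\nabla u)\dx+\int_D\varphi(u)\dx,\qquad u\in W_0^{1,q}(D;\R^m).
\end{equation}
\end{theorem}

\begin{corollary}\label{c:cases}
The blow-up assumption of Theorem \ref{t:stat} holds in the following cases.
\begin{enumerate}
\item $q>1$ and $f=f(\xi)$ is deterministic and quasiconvex, along any sequence for which $g(\xi):=\lim_j\alpha_j^qf(\xi/\alpha_j)$ exists. Then $g^{(i)}=g$. Every sequence has such a subsequence.
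\item $f$ has a recession function $g$ which is continuous in $x$ at the centres, uniformly for $|\xi|=1$. Then $g^{(i)}=g(x_i,\cdot)$, and no subsequence is needed.
\item $q>1$, $f$ has a recession function $g$, and $f$ is independent of $N$. Again $g^{(i)}=g(x_i,\cdot)$, and no subsequence is needed.
\end{enumerate}
\end{corollary}

\begin{remark}[Comparison with \cite{SZZ}]
In \cite{SZZ} the holes are balls generated by a stationary marked point process. The energy is $\int_{D\setminus H_\e}f(\nabla u)\dx$, with $f$ Borel and $c_1(|\xi|^q-1)\le f\le c_2(|\xi|^q+1)$. For balls, the constraint $u=0$ on $H_\e\cap D$ is equivalent to ours \cite[Theorem 9.1.3]{AH}. Relaxation replaces $f$ by its quasiconvex envelope $Qf$ \cite[Theorem 9.1]{Dac}, and $Qf+c_1\in\CC$ after enlarging $c_2$. Moreover $|H_\e|\to0$ by Lemma \ref{l:geom}. Hence Corollary \ref{c:cases}(i) and Theorem \ref{t:main} give the limit $\int_DQf(\nabla u)+\int_D\varphi(u)$, with $\varphi(z)=\langle\Capa_g(K_i;z)\rangle$. Under the hypotheses of \cite{SZZ} their law of large numbers makes $\varphi$ deterministic, and we recover their theorem.
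\end{remark}

We now drop the blow-up assumption. An \emph{environment} is an ergodic system together with an increasing family $(\T_r)_{r>0}$ of $\sigma$-algebras containing the null sets, such that $X\circ\tau_y$ is $\T_{r+|y|}$-measurable whenever $X$ is $\T_r$-measurable. One should think of $\T_r$ as the information carried by a stationary random field in $B_r$. We call $f$ and $N$ \emph{local} if $f(0,\cdot)$ and the restriction of $N$ to $Q$ are $\T_r$-measurable for some $r$. The environment is \emph{uniformly ergodic} if, for every $r$,
\begin{equation}\label{ue}
\lim_{L\to\infty}\ \sup\Big\{\EE\Big|\fint_{LQ}X\circ\tau_y\dy-\EE X\Big|:\ X\text{ is $\T_r$-measurable},\ |X|\le1\Big\}=0 .
\end{equation}
A variance estimate shows that \eqref{ue} follows from \emph{strong mixing} with no rate, that is, from $\sup_{A,B\in\T_r}|\PP(A\cap\tau_yB)-\PP(A)\PP(B)|\to0$ as $|y|\to\infty$.

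\begin{theorem}\label{t:ue}
Fix an environment, and let $f_\e(x,\xi)=f(x/\e,\xi)$.
\begin{enumerate}
\item Assume \eqref{ue}. Let $f$ and $N$ be local, with $\Lambda<+\infty$. Then every sequence $\e_j\to0$ has a deterministic subsequence along which \eqref{conv} holds almost surely, with
\[
\varphi(z)=\lim_j\EE\sum_{x_i\in Q}\varphi_j(\e_jx_i,K_i,z).
\]
For $q>1$, the functionals $\F_j$ then $\Gamma$-converge to \eqref{limit} almost surely.
\item Let $q>1$, and let the holes be unit balls centred at a Poisson process independent of the environment. Then \eqref{ue} holds if and only if, for every local stationary medium \textup{(}with any constants $c_1,c_2$\textup{)}, every sequence $\e_j\to0$ has a deterministic subsequence along which $\F_j$ $\Gamma$-converges almost surely to a deterministic limit.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:counter}
Let $1<q<n$. There is a mixing system carrying a Poisson process of unit balls and a stationary coefficient $a$, with values in $\{1,2\}$, such that the following holds for $f_\e(x,\xi)=a(x/\e)|\xi|^q$. For every deterministic sequence $\e_j\to0$, almost surely $\F_j$ does not $\Gamma$-converge.
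\end{theorem}

Finally, we let the medium oscillate at its own scale. We say that $\F_\e$ $\Gamma$-converges \emph{in probability} if every sequence $\e_j\to0$ has a subsequence along which it $\Gamma$-converges almost surely to the same limit. Given $\delta_\e\to0$, we call $N$ \emph{non-resonant} if
\begin{equation}\label{nr}
\Sigma_\e(\theta):=\e^n\sum_i\chi(\e x_i)\,p(K_i)\,e^{\mathrm i\theta\cdot\e x_i/\delta_\e}\longrightarrow0\quad\text{in probability}
\end{equation}
for every $\theta\in\R^n\setminus\{0\}$, every $\chi\in C_c(D)$, and every Borel function $p$ with $0\le p\le\capq$.

\begin{theorem}\label{t:scales}
Let $q>1$, and let $f$ and $N$ be independent and each ergodic. Assume that $\Lambda<+\infty$ and that $f$ has a recession function $g$. Let $f_\e(x,\xi)=f(x/\delta_\e,\xi)$, where $\delta_\e\to0$ and $\alpha_\e/\delta_\e\to\kappa\in[0,+\infty]$. Set
\[
g^{[\kappa]}(y,\xi):=g(\kappa y,\xi)\ \text{ if }\kappa<+\infty,\qquad g^{[\infty]}:=g_{\hom},\qquad
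\varphi(z):=\EE\sum_{x_i\in Q}\Capa_{g^{[\kappa]}}(K_i;z).
\]
\begin{enumerate}
\item If $\kappa=+\infty$, or the system carrying $f$ is mixing, or $N$ is non-resonant, then $\F_\e$ $\Gamma$-converges in probability to \eqref{limit}.
\item If $\kappa=0$ and the $K_i$ are balls centred at the origin, this convergence holds for all such media if and only if \eqref{nr} holds with $p=\capq$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $N$ is strongly mixing, for instance Poisson with i.i.d.\ marks, and $\Lambda<+\infty$, then \eqref{nr} holds for every $\delta_\e$. Indeed, grouping the terms by unit cubes and truncating, we get $\Sigma_\e-\EE\Sigma_\e\to0$ from the covariance bound. Moreover $\EE\Sigma_\e\to0$ by the Riemann--Lebesgue Lemma. Condition \eqref{nr} fails for a randomly shifted lattice with $\delta_\e=\e$.

We leave two points aside. For $q=1$ we do not compute $\E_0$, which lives on $BV$ and does not involve the holes. For $\Lambda=+\infty$ we make no claim on the limit at $u=0$.
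\end{remark}

\section{Deterministic building blocks}\label{s:det}

Since $1\le q<n$, Hardy's inequality gives
\begin{equation}\label{hardy}
\int_{\R^n}\frac{|v|^q}{|y|^q}\dy\le C\int_{\R^n}|\nabla v|^q\dy,\qquad
\int_{B_r}\frac{|u-\fint_{B_r}u|^q}{|y|^q}\dy\le C\int_{B_r}|\nabla u|^q\dy
\end{equation}
for Lipschitz $u$ and compactly supported Lipschitz $v$. The second inequality follows from the first by scaling, extension, and Poincar\'e's inequality. We begin with a variant of \cite[Lemma 3.1]{AB02}.

\begin{lemma}[Joining Lemma]\label{l:join}
Let $u$ be Lipschitz, $a\in\R^m$, $k\in\N$, and $0<2^ks\le r$. There are $t\in[s,2^{k-1}s]$ and a Lipschitz map $w$ with the following properties. We have $w=u$ outside $A:=B_{2t}\setminus\overline B_t$ and $w=a$ on $\partial B_{3t/2}$. Moreover $|w|\le\max\{|u|,|a|\}$, and
\[
\int_A|\nabla w|^q\dy\le\frac Ck\int_{B_r}\Big(|\nabla u|^q+\frac{|u-a|^q}{|y|^q}\Big)\dy .
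\]
\end{lemma}

\begin{proof}
The annuli with $t=2^ls$, $0\le l<k$, are disjoint. Choose one that carries at most $1/k$ of the integral on the right. Put $w:=u+\vartheta(a-u)$, where $\vartheta$ is a radial cut-off which vanishes outside $A$, equals $1$ on $\partial B_{3t/2}$, and satisfies $|\nabla\vartheta|\le2/t\le4/|y|$ in $A$.
\end{proof}

\begin{lemma}\label{l:cont}
Let $c_1|\xi|^q\le h(y,\xi)\le c_2(\beta+|\xi|^q)$ with $\beta\ge0$. Let $M,k\in\N$, $K\subset\overline B_M$, and $|z|,|z'|\le M$. If $2^kM\le R,R'\le S$ and $\beta S^n\le1$, then
\[
|\Capa_h(K,R;z)-\Capa_h(K,R';z')|\le C_M\big(k^{-1}+\beta S^n+2^{kn}|z-z'|\big).
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be almost optimal for $\Capa_h(K,R;z)$. Comparison with $z\min\{1,(|y|/M-1)^+\}$ gives $\int|\nabla\zeta|^q\le C_M$. Put $r:=2^kM$. By \eqref{hardy} applied to $\zeta-z$,
\[
\int_{B_r}\frac{|\zeta-z'|^q}{|y|^q}\dy\le C_M+Cr^{n-q}|z-z'|^q\le C_M(1+2^{kn}|z-z'|).
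\]
Apply Lemma \ref{l:join} to $\zeta$ with $a=z'$ and $s=M$. The map equal to $w$ in $B_{3t/2}$ and to $z'$ elsewhere is admissible for $\Capa_h(K,R';z')$. Its energy is at most
\[
\int_{B_t}h(y,\nabla\zeta)\dy+c_2\int_A|\nabla w|^q\dy+c_2\beta|B_{R'}| .
\]
This proves one inequality, and the other follows by symmetry.
\end{proof}

\begin{corollary}\label{c:equi}
Given $M\in\N$ and $\eta>0$, the following holds for all small $\e$, uniformly in $f_\e\in\CC$, $x\in\R^n$, $K\subset\overline B_M$, and $|z|,|z'|\le M$:
\[
0\le(\widehat\varphi_\e-\varphi_\e)(x,K,z)\le\eta,\qquad
|\varphi_\e(x,K,z)-\varphi_\e(x,K,z')|\le\eta+C_{M,\eta}|z-z'| .
\]
\end{corollary}

\begin{proof}
Lemma \ref{l:cont} applies to $g_\e^x$ with $\beta=\alpha_\e^q$ and $S=T_\e^2$, and $\beta S^n=T_\e^{-2n}\to0$. Taking $k$ large we obtain the second estimate. For the first, note that
\[
\widehat\varphi_\e(x,K,z)\le CT_\e^{-2n}+c_2\Capa_{|\cdot|^q}(K,T_\e^2;z).
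\]
By Lemma \ref{l:cont} and \eqref{model}, the last capacity converges uniformly to $\capq(K)|z|^q$.
\end{proof}

\begin{lemma}[Stability of capacities]\label{l:stab}
Let $\e_j\to0$, $f_j\in\CC$, $x^j\in\R^n$, and $h_j:=g_j^{x^j}$. Let $h$ be a Carath\'eodory integrand with $c_1|\xi|^q\le h\le c_2|\xi|^q$. If
\begin{equation}\label{fixedR}
\Capa_{h_j}(K,R;z)\to\Capa_h(K,R;z)\quad\text{for all large }R,
\end{equation}
then $\varphi_j(x^j,K,z)\to\Capa_h(K;z)$. Condition \eqref{fixedR} holds whenever $h_j\to h$ locally.
\end{lemma}

\begin{proof}
For large $M$, Lemma \ref{l:cont} gives
\[
\limsup_j|\widehat\varphi_j(x^j,K,z)-\Capa_h(K,2^kM;z)|\le C_M/k .
\]
Letting $k\to\infty$ and using Corollary \ref{c:equi}, we get the first claim.

Assume now that $h_j\to h$ locally. Testing with a fixed Lipschitz map gives the upper bound in \eqref{fixedR}. Let $\zeta_j$ be almost optimal for $h_j$; these maps are bounded in $W^{1,q}(B_R)$. If $q=1$, the lower bound is immediate from the definition of local convergence.

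Let $q>1$ and $U:=B_R\setminus K$. Up to a subsequence, $\zeta_j\rightharpoonup\zeta\in\zeta_1+W^{1,q}_0(U)$. By the decomposition lemma \cite[Lemma 1.2]{FMP}, along a further subsequence there are $\tilde\zeta_j\in W^{1,q}(B_R)$ such that $|\nabla\tilde\zeta_j|^q$ is equi-integrable and $|\{\tilde\zeta_j\ne\zeta_j\}|\to0$. Then $\tilde\zeta_j\to\zeta$ in $L^q$. Choose $\vartheta_j\in C_c^\infty(U;[0,1])$ with $|U\cap\{\vartheta_j\ne1\}|\to0$, so slowly that $\|\nabla\vartheta_j\|_\infty\|\tilde\zeta_j-\zeta\|_{L^q}\to0$. The maps $v_j:=\zeta+\vartheta_j(\tilde\zeta_j-\zeta)$ belong to $\zeta_1+W_0^{1,q}(U)$. Moreover $|\nabla v_j|^q$ is equi-integrable and $|\{\nabla v_j\neq\nabla\zeta_j\}|\to0$. Hence
\[
\Capa_h(K,R;z)\le\int_{B_R}h(y,\nabla v_j)=\int_{B_R}h_j(y,\nabla v_j)+o(1)\le\int_{B_R}h_j(y,\nabla\zeta_j)+o(1).\qedhere
\]
\end{proof}

In the last two lemmas $f\in\CC$, $\E(u):=\int_Df(x,\nabla u)\dx$, and $u$ is a Lipschitz map vanishing outside $D$. The first is a version of \cite[Lemma 3.5]{BDV}.

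\begin{lemma}[Truncation]\label{l:trunc}
For $L>0$ and $k\in\N$ there are Lipschitz maps $\Psi_1,\dots,\Psi_k\colon\R^m\to\R^m$ with $\Psi_l(z)=z$ for $|z|\le L$ and $|\Psi_l(z)|\le\min\{|z|,2^kL\}$, such that for all $f$ and $u$
\[
\min_l\E(\Psi_l(u))\le(1+C/k)\,\E(u)+c_2|\{|u|>L\}| .
\]
\end{lemma}

\begin{proof}
Let $\Psi_l(z):=\min\{1,(2-2^{1-l}|z|/L)^+\}\,z$. The Lipschitz constants of these maps are bounded by $C$. The gradient of $\Psi_l(u)$ equals $\nabla u$ a.e.\ on $\{|u|\le2^{l-1}L\}$, and it vanishes a.e.\ on $\{|u|\ge2^lL\}$. On the layer in between, $f(x,\nabla\Psi_l(u))\le c_2+C|\nabla u|^q$. The $k$ layers are disjoint, so one of them carries at most $1/k$ of $\int|\nabla u|^q$.
\end{proof}

\begin{lemma}[Sets of small capacity]\label{l:remove}
Let $|u|\le L$ and $k\ge2$, and let $P$ be compact with $\capq(P)<\sigma$. Put $\sigma':=(k^q\sigma)^{n/(n-q)}$. There is a Lipschitz map $\tilde u$, vanishing on $P$, with $|\tilde u|\le|u|$, $|\{\tilde u\ne u\}|\le C\sigma'$, and
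\[
\E(\tilde u)\le(1+C/k)\,\E(u)+Ck^qL^q\sigma+C\sigma' .
\]
\end{lemma}

\begin{proof}
Take $v$ admissible for $\capq(P)$ with $\int|\nabla v|^q<\sigma$. By Sobolev's inequality, $|\{v>1/k\}|\le C\sigma'$. Choose $l\in\{1,\dots,k-1\}$ so that the layer $\{l<kv<l+1\}$ carries at most $1/(k-1)$ of $\int|\nabla u|^q$. Put $\tilde u:=\min\{1,(l+1-kv)^+\}\,u$. Then $\tilde u=u$ on $\{kv\le l\}$, and $\tilde u=0$ on $\{kv\ge l+1\}\supset P$. On the layer, $|\nabla\tilde u|\le|\nabla u|+kL|\nabla v|$. The estimate follows from the growth conditions.
\end{proof}

\section{Stochastic building blocks}\label{s:sto}

\begin{lemma}\label{l:erg}
Let $Y$ be a stationary weight. Almost surely on $\{\langle Y_i\rangle<+\infty\}$, the measures $\e^n\sum_iY_i\delta_{\e x_i}$ converge vaguely to $\langle Y_i\rangle\dx$ as $\e\to0^+$.
\end{lemma}

\begin{proof}
Restricting to the invariant events $\{\langle Y_i\rangle\le k\}$, we may assume that $X:=\sum_{x_i\in Q}Y_i$ is integrable. By the ergodic theorem \cite[Theorem 7.2]{JKO}, almost surely $x\mapsto X(\tau_{x/\e}\omega)$ converges weakly in $L^1_{\rm loc}$ to $\EE[X|\mathcal I]$. For $\chi\in C_c(\R^n)$ we have
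\begin{equation}\label{smear}
\int_{\R^n}\chi(x)X(\tau_{x/\e}\omega)\dx=\e^n\sum_iY_i\fint_{\e x_i-\e Q}\chi\dx .
\end{equation}
This first shows that the measures are locally bounded. The claim then follows from the uniform continuity of $\chi$.
\end{proof}

For $M\in\N$ we select the \emph{good holes}
\[
G_M:=\{i:\ K_i\subset\overline B_M,\ |x_i-x_{i'}|\ge2/M\text{ for all }i'\ne i\}.
\]
We set $D_M:=\{x\in D:\dist(x,\partial D)>1/M\}$ and
\[
I_\e:=\{i:\e x_i\in D\},\qquad I_{\e,M}:=\{i\in G_M:\e x_i\in D_M\}.
\]
For $\e\le1$ the balls $B_{\e/M}(\e x_i)$, $i\in I_{\e,M}$, are disjoint subsets of $D$. Hence
\begin{equation}\label{pack}
\e^n\#I_{\e,M}\le CM^n .
\end{equation}

The densities $\Lambda_M:=\langle\capq(K_i)\mathbf 1_{G_M}(i)\rangle$ are finite. Every index belongs to $G_M$ for large $M$, so $\Lambda_M\nearrow\Lambda$ almost surely. Let $\Omega_0$ be the event on which this holds, together with the conclusion of Lemma \ref{l:erg} for the weight $\capq(K_i)$ and for all the weights $\capq(K_i)\mathbf 1_{G_M}(i)$. Then $\PP(\Omega_0)=1$.

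\begin{lemma}\label{l:geom}
On $\Omega_0\cap\{\Lambda<+\infty\}$ we have $|H_\e|\to0$ and
\begin{equation}\label{bad}
\sigma_M:=\lim_{\e\to0^+}\e^n\sum_{i\in I_\e\setminus I_{\e,M}}\capq(K_i)\longrightarrow0\quad\text{as }M\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
The sets $D$ and $D_M$ have negligible boundaries, so $\sigma_M=\Lambda|D|-\Lambda_M|D_M|\to0$. By \eqref{pack}, the holes indexed by $I_{\e,M}$ have total volume at most $C_M(\alpha_\e/\e)^n$. By Sobolev's inequality and the subadditivity of $\capq$, the union of the other holes has volume at most $C\sigma_M^{n/(n-q)}+o(1)$.
\end{proof}

\section{Discrete approximation of the limit capacitary term}\label{s:discrete}

Throughout this section we fix $\omega\in\Omega_0$ with $\Lambda<+\infty$, a sequence $\e_j\to0$, and $(f_j)\subset\CC$.

\begin{proposition}\label{p:comp}
Suppose that $\mu_j^z$ converges vaguely in $D$ for every $z\in\mathbb Q^m$. Then \eqref{conv} holds, with $c_1\Lambda|z|^q\le\varphi(x,z)\le c_2\Lambda|z|^q$. The assumption is always satisfied along a subsequence.
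\end{proposition}

\begin{proof}
By \eqref{bounds} the measures $\mu_j^z$ are bounded, which gives the last statement. Again by \eqref{bounds}, their limits have densities $\varphi(\cdot,z)$ within the stated bounds.

Let $|z|,|z'|\le L\le M$, $\eta>0$, and $\chi\in C_c(D)$. For $i\in G_M$ we use Corollary \ref{c:equi} and the separation of the centres. For $i\notin G_M$ we use \eqref{bounds}. This gives
\[
\limsup_j\Big|\int\chi\dd\mu_j^z-\int\chi\dd\mu_j^{z'}\Big|\le\Big(CM^n(\eta+C_{M,\eta}|z-z'|)+c_2L^q(\Lambda-\Lambda_M)\Big)\|\chi\|_{L^1}.
\]
The bracket can be made arbitrarily small by choosing first $M$, then $\eta$, and then $|z-z'|$. So, for a.e.\ $x$, the function $\varphi(x,\cdot)$ is uniformly continuous on bounded subsets of $\mathbb Q^m$. The same estimate shows that its continuous extension satisfies \eqref{conv}.
\end{proof}

\begin{proposition}\label{p:riemann}
Assume \eqref{conv}. Let $u_j\to u$ in $L^1(D;\R^m)$, with $|u_j|\le L\le M$. For $i\in I_{j,M}$ let $a_{j,i}$ be the mean of $u_j$ on $B_{\e_j/M}(\e_jx_i)$. Then
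\[
\limsup_j\Big|\e_j^n\sum_{i\in I_{j,M}}\widehat\varphi_j(\e_jx_i,K_i,a_{j,i})-\int_D\varphi(x,u)\dx\Big|\le c_2L^q\sigma_M .
\]
\end{proposition}

\begin{proof}
By Corollary \ref{c:equi} and \eqref{pack} we may replace $\widehat\varphi_j$ by $\varphi_j$. Let $s$ be a function with $|s|\le L$ which is constant on the cubes of a grid. By \eqref{bounds} the measures $\mu_j^z$ do not concentrate on $\partial D$ or on the faces of the grid. So \eqref{conv} gives
\[
\e_j^n\sum_{i\in I_j}\varphi_j(\e_jx_i,K_i,s(\e_jx_i))\to\int_D\varphi(x,s)\dx .
\]
Restricting this sum to $I_{j,M}$ changes it by at most $c_2L^q\sigma_M+o(1)$. Only $O(\e_j^{1-n})$ of the disjoint balls $B_{\e_j/M}(\e_jx_i)$ meet the faces, and therefore
\[
\e_j^n\sum_{i\in I_{j,M}}|a_{j,i}-s(\e_jx_i)|\le CM^n\|u_j-s\|_{L^1(D)}+o(1).
\]
By Corollary \ref{c:equi}, the upper limit in the statement is at most
\[
c_2L^q\sigma_M+CM^n\big(\eta+C_{M,\eta}\|u-s\|_{L^1(D)}\big)+\int_D|\varphi(x,s)-\varphi(x,u)|\dx .
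\]
We conclude by letting $s\to u$ in $L^1$, and then $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Until Subsection \ref{ss:concl} we fix $\omega\in\Omega_0$ with $\Lambda<+\infty$. We assume that \eqref{conv} holds and that $\E_j$ $\Gamma$-converges to $\E_0$.

Both inequalities use the following construction. Let $u_j\to u$ in $L^1$ be Lipschitz maps vanishing outside $D$, with $|u_j|\le L$ and $\sup_j\E_j(u_j)<+\infty$. Fix $M\ge L$ and $\iota\in\{1,2\}$, and let $j$ be so large that $T_j\ge2M$. In each ball $B_{\e_j/M}(\e_jx_i)$, $i\in I_{j,M}$, apply Lemma \ref{l:join} with
\[
a=a_{j,i},\qquad s=\alpha_jT_j^\iota,\qquad k=k_j:=\lfloor\log_2T_j\rfloor .
\]
We obtain a map $w_j$ with $|w_j|\le L$, and balls $B_{j,i}$ centred at $\e_jx_i$, with radii between $\alpha_jT_j^\iota$ and $\alpha_jT_j^{\iota+1}$, such that $w_j=a_{j,i}$ on $\partial B_{j,i}$. We have $w_j=u_j$ on the holes indexed by $I_{j,M}$, and also outside the set
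\[
U_j:=\bigcup_{i\in I_{j,M}}B_{\alpha_jT_j^3}(\e_jx_i).
\]
By \eqref{pack}, $|U_j|\le C_MT_j^{-n}\to0$. By Lemma \ref{l:join} and \eqref{hardy},
\begin{equation}\label{joined}
\E_j(w_j)\le\E_j(u_j)+c_2|U_j|+\frac C{k_j}\int_D|\nabla u_j|^q\dx=\E_j(u_j)+o(1).
\end{equation}

\subsection{The $\Gamma$-liminf inequality}

\begin{proposition}\label{p:inf}
If $u_j\to u$ in $L^1(D;\R^m)$, then $\liminf_j\F_j(u_j)\ge\F_0(u)$.
\end{proposition}

\begin{proof}
We may assume that $\F_j(u_j)$ has a finite limit, and that $u_j$ is Lipschitz and vanishes on $H_j$ and outside $D$.

\smallskip
\emph{Step 1: Bounded sequences.} Let $|u_j|\le L$, and take $\iota=1$ in the construction above. Define $v_j:=a_{j,i}$ in each $B_{j,i}$, and $v_j:=w_j$ elsewhere. Then $v_j\in W_0^{1,q}(D;\R^m)$ and $v_j\to u$ in $L^1$.

For each $i$, consider the map equal to $w_j$ in $B_{j,i}$ and to $a_{j,i}$ outside. It vanishes on the $i$-th hole, and $B_{j,i}\subset B_{\alpha_jT_j^2}(\e_jx_i)$. After rescaling it is therefore admissible for $\widehat\varphi_j(\e_jx_i,K_i,a_{j,i})$. Using \eqref{scaling}, $f_j(x,0)\le c_2$, and \eqref{joined}, we get
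\[
\E_j(v_j)+\e_j^n\sum_{i\in I_{j,M}}\widehat\varphi_j(\e_jx_i,K_i,a_{j,i})\le\E_j(w_j)+c_2|U_j|\le\F_j(u_j)+o(1).
\]
We have $\liminf_j\E_j(v_j)\ge\E_0(u)$. So Proposition \ref{p:riemann} gives $\liminf_j\F_j(u_j)\ge\F_0(u)-c_2L^q\sigma_M$, and we let $M\to\infty$.

\smallskip
\emph{Step 2: Truncation.} Apply Lemma \ref{l:trunc} with $L=k$. Along a subsequence the optimal index $l$ does not depend on $j$. The maps $\Psi_l(u_j)$ are admissible and converge to $u^k:=\Psi_l(u)$. Since $|\{|u_j|>k\}|\le\|u_j\|_{L^1}/k$, Step 1 yields $\F_0(u^k)\le\lim_j\F_j(u_j)+O(1/k)$. Now $u^k\to u$ in $L^1$, and $\F_0$ is lower semicontinuous by Fatou's Lemma. Letting $k\to\infty$ completes the proof.
\end{proof}

\subsection{The $\Gamma$-limsup inequality}
Every subsequence of $(\F_j)$ has a $\Gamma$-convergent subsequence. By the Urysohn property and Proposition \ref{p:inf}, it is enough to prove the following statement.

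\begin{proposition}\label{p:sup}
If $\F_j$ $\Gamma$-converges to $\F'$, then $\F'\le\F_0$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{claim}
\F'(u)\le\ell:=\limsup_j\E_j(u_j)+\int_D\varphi(x,u)\dx
\end{equation}
for every bounded sequence $u_j\to u$ as in the construction above.

\smallskip
\emph{Step 1: The good holes.} Take $\iota=2$, so that $B_{j,i}\supset B_{\alpha_jT_j^2}(\e_jx_i)$. In each $B_{j,i}$ replace $w_j$ by a rescaled competitor for $\widehat\varphi_j(\e_jx_i,K_i,a_{j,i})$ which is optimal up to $1/j$. The resulting Lipschitz map $v_j$ vanishes outside $D$ and on the holes indexed by $I_{j,M}$, and it equals $u_j$ outside $U_j$. By \eqref{scaling}, \eqref{pack}, and \eqref{joined},
\[
\E_j(v_j)\le\E_j(u_j)+\e_j^n\sum_{i\in I_{j,M}}\widehat\varphi_j(\e_jx_i,K_i,a_{j,i})+o(1).
\]
Fix $k\ge2$ and truncate $v_j$ by Lemma \ref{l:trunc} at the level $L$. Since $\{|v_j|>L\}\subset U_j$, we obtain maps $v_j'\to u$ in $L^1$ with $|v_j'|\le2^kL$, which vanish wherever $v_j$ does. By Proposition \ref{p:riemann},
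\[
\limsup_j\E_j(v_j')\le(1+C/k)(\ell+c_2L^q\sigma_M).
\]

\smallskip
\emph{Step 2: The bad holes.} Let $P_j$ be the union of the holes indexed by $I_j\setminus I_{j,M}$. By subadditivity, scaling, and \eqref{bad}, we have $\capq(P_j)<\sigma_M+1/M$ for large $j$. Lemma \ref{l:remove} turns $v_j'$ into a map $\tilde v_j$ which vanishes on the whole of $H_j$ and outside $D$. It satisfies
\[
\limsup_j\F_j(\tilde v_j)\le(1+C/k)^2\ell+r_{k,M},\qquad\limsup_j\|\tilde v_j-u\|_{L^1}\le r_{k,M},
\]
where $r_{k,M}\to0$ as $M\to\infty$ for fixed $k$. Recall that
\[
\F'(u)=\sup_{r>0}\,\limsup_j\,\inf\{\F_j(v):\|v-u\|_{L^1}<r\}.
\]
Letting $M\to\infty$ and then $k\to\infty$, we obtain \eqref{claim}.

\smallskip
\emph{Step 3: Conclusion.} Let $\E_0(u)<+\infty$, and let $(u_j)$ be a Lipschitz recovery sequence for $\E_0(u)$. Then $u\in L^q$, by Poincar\'e's inequality and Fatou's Lemma. Truncate as in Step 2 of Proposition \ref{p:inf}; passing to a subsequence does not change $\F'$. By \eqref{claim},
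\[
\F'(u^k)\le\E_0(u)+\int_D\varphi(x,u^k)\dx+O(1/k).
\]
We have $|u^k|\le|u|$ and $u^k\to u$ pointwise. The claim follows by dominated convergence and the lower semicontinuity of $\F'$.
\end{proof}

\subsection{Conclusion}\label{ss:concl}
For $M\in\N$, let $N_M$ be the process obtained by keeping only the holes in $G_M$. It satisfies (H), and its capacity density is $\Lambda_M$. We let $\Omega'$ be the intersection of the events $\Omega_0$ associated with $N$ and with all the $N_M$.

Statement (i) is Proposition \ref{p:comp}. Propositions \ref{p:inf} and \ref{p:sup} show that \eqref{conv} implies $\Gamma$-convergence to $\F_0$. Conversely, suppose that $\F_j$ $\Gamma$-converges. If $\varphi$ and $\varphi'$ arise from two subsequences as in (i), then $\int_D\varphi(x,u)=\int_D\varphi'(x,u)$ for all $u\in C_c^\infty(D;\R^m)$, because $\E_0(u)<+\infty$. Approximating $z\mathbf 1_A$, with $A\subset D$ measurable, we get $\varphi=\varphi'$. Hence \eqref{conv} holds for the whole sequence, which proves (ii).

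For (iii), note that deleting holes decreases $\F_j$. Pass to a subsequence which realises $\liminf_j\F_j(u_j)$, and along which both $\E_j$ and the measures associated with $N_M$ converge. Then (i) and (ii) for $N_M$ give
\[
\liminf_j\F_j(u_j)\ge c_1\Lambda_M\int_D|u|^q\dx .
\]
Since $\Lambda_M\to+\infty$, the proof is complete.\qed

\section{Proofs of the results on random media}\label{s:media}

By Proposition \ref{p:comp}, it is enough to check \eqref{conv} for rational $z$ and for $\chi$ in a countable dense set.

\subsection{Media with a blow-up}

\begin{proof}[Proof of Theorem \ref{t:stat}]
Fix $z$. Since
\[
g_\e^{\e x_i}(y,\xi)=\alpha_\e^qf\big(x_i+(\alpha_\e/\e)y,\xi/\alpha_\e\big),
\]
the numbers $Y_{\e,i}:=\varphi_\e(\e x_i,K_i,z)$ form a stationary weight for each $\e$. By Lemma \ref{l:stab}, almost surely $Y_{\e,i}\to Y_i:=\Capa_{g^{(i)}}(K_i;z)$ for all $i$.

We argue as in Maker's ergodic theorem \cite{Maker}. Put $W_i^k:=\sup_{\e\le1/k}|Y_{\e,i}-Y_i|$, where $\e$ ranges over the values under consideration. If these are uncountable, the supremum is measurable by the projection theorem. The stationary weights $W_i^k$ are bounded by $c_2\capq(K_i)|z|^q$ and decrease to zero. So $\langle W_i^k\rangle\to0$ almost surely. Applying Lemma \ref{l:erg} to $Y$ and to each $W^k$, we find that almost surely, for all $k$ and $\chi$,
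\[
\limsup_{\e\to0}\Big|\int\chi\dd\mu_\e^z-\langle Y_i\rangle\int\chi\dx\Big|\le\langle W_i^k\rangle\|\chi\|_{L^1}.
\]
This proves \eqref{conv}, for the version of the conditional expectation that is continuous in $z$. The last statement follows from \eqref{hom} and Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cases}]
In case (i) the functions $\alpha_\e^qf(\cdot/\alpha_\e)$ are quasiconvex and locally equibounded, hence locally equi-Lipschitz. So pointwise limits are locally uniform, and they exist along subsequences.

If $f$ has a recession function, then distinguishing $|\xi|\ge\alpha_\e^{1/2}$ from $|\xi|<\alpha_\e^{1/2}$ we get
\begin{equation}\label{rec}
|\alpha_\e^qf(x,\xi/\alpha_\e)-g(x,\xi)|\le o(1)(1+|\xi|^q)\quad\text{uniformly in }x\text{ and }\xi .
\end{equation}
This proves (ii). In case (iii), regard $x\mapsto g(x,\cdot)$ as a bounded map into the separable space $C(\{|\xi|=1\})$. Almost every $x$ is a Lebesgue point of this map. By stationarity and Fubini's Theorem, each fixed $x$ is a Lebesgue point almost surely. By independence, so are all the centres. Together with \eqref{rec}, this gives local convergence.
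\end{proof}

\begin{remark}
The proof of Theorem \ref{t:stat} uses only the convergence of $Y_{\e,i}$. If $f=f(\xi)$ and the holes are balls, this can be arranged for $q=1$ even without a recession function. Indeed $\varphi_\e(x,\overline B_\rho,z)$ does not depend on $x$ and is monotone in $\rho$. By Helly's Theorem and Corollary \ref{c:equi}, it converges for all $\rho$ and $z$ along a deterministic subsequence.
\end{remark}

\subsection{General stationary media}

\begin{proof}[Proof of Theorem \ref{t:ue}]
\emph{Step 1: Proof of \textup{(i)}.} Fix $z$, and put
\[
X_\e:=\sum_{x_i\in Q}\varphi_\e(\e x_i,K_i,z),\qquad Z:=\sum_{x_i\in Q}\capq(K_i).
\]
The variable $X_\e$ depends only on the holes centred in $Q$ and on $f$ within distance $T_\e^{-2}\le1$ of $Q$. Hence it is $\T_r$-measurable, with $r$ independent of $\e$. Moreover $0\le X_\e\le c_2|z|^qZ$ and $\EE Z=\Lambda<+\infty$. Apply \eqref{ue} to $X_\e\mathbf 1_{\{Z\le S\}}$, and then let $S\to\infty$. By stationarity we obtain, for every cube $Q'=x_0+sQ$,
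\[
\EE\Big|\fint_{Q'}X_\e\circ\tau_{x/\e}\dx-\EE X_\e\Big|\to0 .
\]
Approximating $\chi$ by step functions and using \eqref{smear}, we deduce that $\int\chi\dd\mu_\e^z-\EE X_\e\int\chi\dx\to0$ in $L^1(\PP)$. Now choose a subsequence along which $\EE X_j$ converges for all rational $z$. Choose a further one along which the above convergence is almost sure for countably many $\chi$ and $z$. This gives \eqref{conv}.

\smallskip
\emph{Step 2: Sufficiency in \textup{(ii)}.} Adjoin to $\T_r$ the Poisson points in $B_r$. The product system is ergodic, because the Poisson process is mixing, and it still satisfies \eqref{ue}. Indeed, given the original environment, the spatial average of a local observable $X$ with $|X|\le1$ has variance at most $C_rL^{-n}$. Its conditional mean is the spatial average of a $\T_r$-measurable observable. So (i) applies.

\smallskip
\emph{Step 3: Necessity in \textup{(ii)}.} Suppose that \eqref{ue} fails. Then there are $r$, $L_k\to\infty$, and $\T_r$-measurable variables $X_k$ with values in $[1,2]$, such that
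\begin{equation}\label{notue}
\liminf_k\EE|A_k-\EE A_k|>0,\qquad\text{where } A_k:=\fint_{L_kQ}b_k\dx,\quad b_k(x):=X_k\circ\tau_x .
\end{equation}
Replacing $X_k$ by $\fint_{B_1}X_k\circ\tau_y\dy$ changes $A_k$ by $O(1/L_k)$. So we may assume that the fields $b_k$ are equi-Lipschitz.

Fix a cube $Q'=x_0+sQ\subset D$ and put $\e_k:=s/L_k$. After passing to a subsequence and relabelling, the intervals $J_k:=[(k\alpha_k)^{-1},k\alpha_k^{-1}]$ are disjoint and increasing. Let $b(x,t):=b_k(x)$ for $t\in J_k$. Extend $b$ affinely in $t$ across the gaps, and by $b_1(x)$ to the left of $J_1$. Then $f(x,\xi):=b(x,|\xi|)|\xi|^q$ is a local stationary medium, and
\[
g_k^{\e_kx}(y,\xi)=b_k\big(x+(\alpha_k/\e_k)y\big)|\xi|^q\qquad\text{for }1/k\le|\xi|\le k .
\]
Along any subsequence of realisations and points $x^k$ for which $b_k(x^k)\to\bar b$, these integrands converge locally to $\bar b|\xi|^q$. By Lemma \ref{l:stab} and \eqref{model},
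\[
\varphi_k(\e_kx,\overline B_1,z)-b_k(x)\capq(\overline B_1)|z|^q\to0\quad\text{uniformly in }x\text{ and }\omega .
\]
Let $\lambda$ be the intensity of the Poisson process. Given the environment, $\e_k^n\sum_{\e_kx_i\in Q'}b_k(x_i)$ has mean $\lambda s^nA_k\circ\tau_{x_0/\e_k}$ and variance $O(\e_k^n)$. By \eqref{notue}, for $z\ne0$ no subsequence of $\mu_k^z(Q')$ converges in probability to a constant. The $\Gamma$-limit of $\E_k$ is deterministic by \eqref{hom}. So, by Theorem \ref{t:main}(ii), no subsequence of $\F_k$ has a deterministic almost sure $\Gamma$-limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Let $b$ equal $2$ on the union of the unit balls centred at a Poisson process, and $1$ elsewhere. On any bounded set, each of the events $b\equiv1$ and $b\equiv2$ has positive probability. Take independent copies $b^{(l)}$, $l\ge0$, of this field and put $b_l(x):=b^{(l)}(2^{-l}x)$. Let $\Phi$ be a further independent Poisson process, which provides the centres of the holes. The resulting system is a product of mixing systems, hence mixing.

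Let $\gamma:=q/(n-q)$, so that $\alpha_\e/\e=\e^\gamma$. We define
\[
a(x):=b_l(x)\quad\text{if }\ 2^{-\gamma(l+1)}<\dist(x,\Phi)\le2^{-\gamma l},\ l\ge0,
\]
and $a:=1$ elsewhere. Given $\e_j\to0$, put $l_j:=\lfloor\log_2(1/\e_j)\rfloor$. Let $B$ be a ball centred at the origin that contains $\overline D$. For $s\in\{1,2\}$ and $k\le l_j$ consider the event
\[
A^s_{j,k}:=\{b_l\equiv s\text{ on }\e_j^{-1}B\text{ whenever }|l-l_j|\le k\}.
\]
Its probability is at least $\PP(b\equiv s\text{ on }2^{k+1}B)^{2k+1}>0$. For fixed $s$ and $k$, these events are independent when the $l_j$ differ by more than $2k$. By the Borel--Cantelli Lemma, almost surely, for all $s$ and $k$, infinitely many of them occur.

Fix such a realisation in $\Omega'$, for which \eqref{hom} also holds. Fix $s$, and choose $j_k\nearrow\infty$ such that $A^s_{j_k,k}$ occurs. Let $M\in\N$, and pick any $i_k\in I_{j_k,M}$. For fixed $y\ne0$ and large $k$, the centre nearest to $x_{i_k}+\e_{j_k}^\gamma y$ is $x_{i_k}$. The index $l$ used at that point satisfies $|l-l_{j_k}|\le1+\gamma^{-1}|\log_2|y||$, which is at most $k$ for large $k$. So the blown-up media converge locally to $s|\xi|^q$. By Lemma \ref{l:stab}, the local capacities converge to $s\capq(\overline B_1)|z|^q$, uniformly over $I_{j_k,M}$. By \eqref{bad}, condition \eqref{conv} holds along $(j_k)$ with $\varphi=s\Lambda|z|^q$. The two values of $s$ give different limits, so $\F_j$ does not $\Gamma$-converge by Theorem \ref{t:main}(ii).
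\end{proof}

\subsection{Media oscillating at an arbitrary scale}

\begin{proof}[Proof of Theorem \ref{t:scales}]
By \eqref{hom} and Theorem \ref{t:main}(ii), the convergence in the statement is equivalent to
\begin{equation}\label{goal}
\int\chi\dd\mu_\e^z\to\varphi(z)\int\chi\dx\quad\text{in probability, for all }\chi\text{ and }z .
\end{equation}
Here we used that $\varphi$ is continuous, by Lemma \ref{l:cont} and dominated convergence. We denote by $\PP_1$ and $\EE_1$ the probability and the expectation on $\Omega_1$.

\smallskip
\emph{Step 1: Passing to the limit in the local capacities.} By stationarity we can write $\varphi_\e(x,K,z)=Y_\e(\tau_{x/\delta_\e}\omega_1,K)$. We claim that, for a.e.\ $\omega_1$ and all $K$,
\[
Y_\e(\omega_1,K)\to Y(\omega_1,K):=\Capa_{g^{[\kappa]}}(K;z).
\]
By \eqref{rec}, the integrand $g_\e^0$ equals $g((\alpha_\e/\delta_\e)y,\xi)$ up to $o(1)(1+|\xi|^q)$. If $\kappa<+\infty$, it converges locally to $g^{[\kappa]}$. For $\kappa>0$ this follows from the continuity of dilations in $L^1_{\rm loc}$, and for $\kappa=0$ from the fact that the origin is almost surely a Lebesgue point. If $\kappa=+\infty$, then \eqref{hom} for $g$ on $U=B_R\setminus K$ gives \eqref{fixedR}. In all cases the claim follows from Lemma \ref{l:stab}.

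Let $\nu(A):=\EE\#\{i:x_i\in Q,\ K_i\in A\}$, restricted to $\{\capq>0\}$. Then $\int\capq\dd\nu=\Lambda<+\infty$, so $Y_\e\to Y$ in $L^1(\PP_1\otimes\nu)$ by \eqref{bounds}. For a function $V$ on $\Omega_1\times\mathcal K$ that vanishes where $\capq(K)=0$, put
\[
S_\e(V):=\e^n\sum_i\chi(\e x_i)\,V(\tau_{\e x_i/\delta_\e}\omega_1,K_i).
\]
Independence, stationarity, and Campbell's formula give
\begin{equation}\label{campbell}
\EE|S_\e(V)|\le\|\chi\|_{L^1}\|V\|_{L^1(\PP_1\otimes\nu)} .
\end{equation}
Hence $\int\chi\dd\mu_\e^z-S_\e(Y)\to0$ in $L^1(\PP)$.

\smallskip
\emph{Step 2: Averaging.} We must show that $S_\e(Y)\to\int\chi\dx\int Y\dd(\PP_1\otimes\nu)$ in probability. If $Y$ does not depend on $\omega_1$, this is Lemma \ref{l:erg}. That covers the case $\kappa=+\infty$. In general, by \eqref{campbell} and density, it suffices to show that $S_\e(V)\to0$ for $V=X(\omega_1)p(K)$, where $X$ is bounded, $\EE_1X=0$, and $0\le p\le\capq$.

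Let $c(y):=\EE_1[X\,X\circ\tau_y]$. By Bochner's Theorem, $c(y)=\int e^{\mathrm i\theta\cdot y}\dd\varsigma(\theta)$ for a finite measure $\varsigma\ge0$, and $\varsigma(\{0\})=0$ by ergodicity. We have
\[
\EE_1|S_\e(V)|^2=\e^{2n}\sum_{i,i'}\chi(\e x_i)\chi(\e x_{i'})\,p(K_i)p(K_{i'})\,c\Big(\frac{\e x_i-\e x_{i'}}{\delta_\e}\Big)=\int|\Sigma_\e(\theta)|^2\dd\varsigma(\theta).
\]

If the medium is mixing, then $c(y)\to0$ as $|y|\to\infty$. By Lemma \ref{l:erg}, almost surely the pairs with $|\e x_i-\e x_{i'}|\ge\eta$ contribute $o(1)$ to the double sum, and the others contribute $O(\eta^n)+o(1)$. So $S_\e(V)\to0$ in probability.

Now assume \eqref{nr}. We have $|\Sigma_\e(\theta)|\le W_\e:=\e^n\sum_i|\chi(\e x_i)|\capq(K_i)$. The variables $W_\e$ have mean $\Lambda\|\chi\|_{L^1}$ and converge almost surely to this value, hence they converge in $L^1$. Therefore $\EE|\Sigma_\e(\theta)|\to0$ for $\theta\ne0$. By the Cauchy--Schwarz inequality and dominated convergence,
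\[
\EE|S_\e(V)|\le(\EE W_\e)^{1/2}\Big(\int\EE|\Sigma_\e(\theta)|\dd\varsigma(\theta)\Big)^{1/2}\to0 .
\]
This proves (i).

\smallskip
\emph{Step 3: Proof of \textup{(ii)}.} For $\kappa=0$ the integrand $g^{[0]}$ is $q$-homogeneous and independent of $y$. By scaling, $Y(\omega_1,\overline B_\rho)=X(\omega_1)\capq(\overline B_\rho)$ with $X$ bounded. So Step 2 uses \eqref{nr} only for $p=\capq$.

Conversely, given $\theta\ne0$, take $f(x,\xi):=(2+\cos(\phi+\theta\cdot x))|\xi|^q$, with $\phi$ uniformly distributed on the circle. This medium is stationary and ergodic, and $Y=(2+\cos\phi)\capq(K)|z|^q$. By Step 1 and Lemma \ref{l:erg},
\[
\int\chi\dd\mu_\e^z-\varphi(z)\int\chi\dx-|z|^q\operatorname{Re}\big(e^{\mathrm i\phi}\Sigma_\e(\theta)\big)\to0\quad\text{in probability},
\]
where $\Sigma_\e$ is formed with $p=\capq$. Hence \eqref{goal} forces $\operatorname{Re}(e^{\mathrm i\phi}\Sigma_\e(\theta))\to0$ in probability. Since $\phi$ is uniform and independent of $\Sigma_\e(\theta)$, we obtain \eqref{nr}.
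\end{proof}

\end{document}
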